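\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\card}{{\mathrm{card}}}
\newcommand{\Aut}{{\mathrm{Aut}}}
\newcommand{\TR}{{\mathrm{TR}}}

\theoremstyle{definition}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{prop}[lma]{Proposition}
\newtheorem{df}[lma]{Definition}
\newtheorem{nota}[lma]{Notation}
\numberwithin{equation}{section}

\begin{document}
\title[Crossed products and tracial rank zero]{A direct proof that the weak tracial Rokhlin property preserves tracial rank zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forough and Golestani proved that if a finite group acts with the weak tracial Rokhlin property on a simple C*-algebra with tracial rank zero, then the crossed product and the fixed point algebra are simple and have tracial rank zero. We give a short proof, assuming neither a unit nor separability. Finite dimensional subalgebras are carried from a matrix algebra over the coefficient algebra into an arbitrary unital corner of the crossed product by one explicit bimodule map. The proof does not use Phillips's theorem for unital algebras, which it recovers, Kishimoto's simplicity theorem, or the Morita invariance of tracial rank zero.
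\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Tracial rank zero was introduced by Lin \cite{Lin01c, Lin01} as a weak form of approximation by finite dimensional subalgebras. Phillips \cite{Ph11} defined a matching weak form of the Rokhlin property for finite group actions, the tracial Rokhlin property. He showed that crossed products by such actions preserve tracial rank zero for simple separable unital C*-algebras \cite[Theorem~2.6]{Ph11}. Variants with positive contractions in place of projections followed (see, for instance, \cite{HO13}), and Forough and Golestani found the following formulation, which does not require a unit.

\begin{df}[\cite{FG20}, Definition~1.1]\label{df_wtrp}
An action $\alpha\colon G\to\Aut(A)$ of a finite group on a simple C*-algebra has the \emph{weak tracial Rokhlin property} if, given a finite set $S\subseteq A$, a number $\varepsilon>0$, and $y,z\in A_{+}$ with $\|z\|=1$, one can find pairwise orthogonal positive contractions $f_{g}\in A$, $g\in G$, with sum $f$, such that:
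\begin{enumerate}
\item $\|f_{g}a-af_{g}\|<\varepsilon$ for $a\in S$ and $g\in G$;
\item $\|\alpha_{g}(f_{h})-f_{gh}\|<\varepsilon$ for $g,h\in G$;
\item $(y^{2}-yfy-\varepsilon)_{+}\precsim_{A}z$;
\item $\|fzf\|>1-\varepsilon$.
\end{enumerate}
\end{df}

The purpose of this paper is to give a simpler proof of their main theorem. Tracial rank zero has Lin's original meaning, which for a nonunital algebra refers to the unitization (Definition~\ref{df_tr}).

\begin{thm}[\cite{FG20}, Theorem~1.4]\label{thm_main}
Suppose that $A$ is a simple C*-algebra with tracial rank zero and that $\alpha\colon G\to\Aut(A)$ is a finite group action with the weak tracial Rokhlin property. Then $A\rtimes_{\alpha}G$ and $A^{\alpha}$ are simple and have tracial rank zero.
\end{thm}

The proof in \cite{FG20}, the only one we know in this generality, is a reduction to Phillips's theorem. Simplicity comes from pointwise outerness and Kishimoto's theorem \cite{Ki81}. The action is shown to have the tracial Rokhlin property \cite[Theorem~3.11]{FG20}, and this property is passed to an invariant unital corner \cite[Proposition~4.2]{FG20}. Phillips's theorem, which itself draws on work of Jeong and Osaka \cite{JO98}, is applied to that corner. One returns to the whole algebra by the Morita invariance of tracial rank zero, which is proved in \cite[Appendix~A]{FG20} from a new characterization of that property.

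We use none of these results. Put $B=A\rtimes_{\alpha}G$ and $n=\card(G)$, and embed $B$ in $M_{n}(A)$ by the regular representation. The map
\[
T\colon M_{n}(A)\to B,\qquad T(m)=\sum_{g,h\in G}u_{g}m_{g,h}u_{h}^{*},
\]
is a $B$-bimodule map. On sequence algebras, it is multiplicative on the hereditary subalgebra generated by a Rokhlin element. The main point is that a bimodule map respects compression by \emph{any} projection $e\in B$. So we can move finite dimensional subalgebras straight from $eM_{n}(A)e$ to $eBe$ (Proposition~\ref{prop_corner}). No invariant projection has to be found, and no Rokhlin property has to be verified for any other action. The theorem follows because $B$ and $A^{\alpha}$ are approximated by such corners.

Several ideas in the proof come from earlier work. Barlak and Szab\'{o} \cite{BS16} studied Rokhlin actions by splitting the regular representation through a sequence algebra. Lee and Osaka gave tracial and order zero versions of this method for unital algebras \cite{LO17, LO19}. In particular, the outline of Proposition~\ref{prop_corner} (divide the test element into orthogonal pieces, map an approximating subalgebra into the sequence algebra, and lift it) appears in \cite{LO17}, where the splitting is assumed to be a $*$-homomorphism. Using real rank zero of the commutant of a finite dimensional subalgebra to replace a Rokhlin element by a projection is an idea from the proof of \cite[Theorem~3.11]{FG20}; see also \cite{FW23}. For unital algebras, the conclusion of Lemma~\ref{lem_simple} is in \cite[Section~5]{HO13}. We prove everything that we need from these sources.

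The results that we quote are stated in Section~\ref{sec_pre}, and none of them involves a group action. Section~\ref{sec_wtrp} proves simplicity, and Section~\ref{sec_cross} proves Theorem~\ref{thm_main}. Two elementary lemmas on unitizations are proved in Appendix~\ref{app}.

\section{Cuntz subequivalence and tracial rank zero}\label{sec_pre}

This section fixes notation, lists the standard facts to be used, and records one consequence of real rank zero.

\begin{nota}
Let $D$ be a C*-algebra.
\begin{enumerate}
\item $D^{\sim}$ is $D$ if $D$ is unital, and the unitization of $D$ otherwise. We write $\TR(D)=0$ if $D$ has tracial rank zero. Simple algebras are nonzero, and approximate identities need not be increasing.
\item For $a,b\in D_{+}$, the relation $a\precsim_{D}b$ means that $v_{k}^{*}bv_{k}\to a$ for some sequence $(v_{k})$ in $D$. If $a$ and $b$ lie in a corner of $D$, the $v_{k}$ can be taken in that corner.
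\item $D_{\infty}=\ell^{\infty}(\N,D)/c_{0}(\N,D)$. It contains $D$ as the classes of constant sequences. Bounded linear maps on $D$ and multipliers of $D$ act on $D_{\infty}$ termwise and keep their names.
\item A finite dimensional C*-subalgebra $E\subseteq D$ with unit $p$ is said to \emph{$\varepsilon$-approximate} a set $F\subseteq D$ if for each $a\in F$ there is $m\in E$ with
\[
\|pa-m\|<\varepsilon\quad\text{and}\quad\|ap-m\|<\varepsilon.
\]
Up to a factor of $2$ in $\varepsilon$, this is equivalent to the usual pair of conditions $\|pa-ap\|<\varepsilon$ and $\mathrm{dist}(pap,E)<\varepsilon$.
\end{enumerate}
\end{nota}

\begin{lma}[see \cite{KR02}, Lemma~2.2, and \cite{APT11}, Section~2]\label{lem_cuntz}
The following hold for positive elements of a C*-algebra $D$.
\begin{enumerate}
\item\label{cu1} If $\|a-b\|<\varepsilon$, then $(a-\varepsilon)_{+}\precsim_{D}b$.
\item\label{cu2} If $a\in\overline{bDb}$, then $a\precsim_{D}b$.
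\item\label{cu3} If $a_{1}\precsim_{D}b_{1}$, $a_{2}\precsim_{D}b_{2}$, and $b_{1}b_{2}=0$, then $a_{1}+a_{2}\precsim_{D}b_{1}+b_{2}$.
\item\label{cu4} A projection $p$ satisfies $p\precsim_{D}b$ if and only if $p=v^{*}bv$ for some $v\in D$. This is the case when $\|p-pbp\|<1$.
\end{enumerate}
\end{lma}

We need three of Lin's basic results, all about unital algebras.

\begin{thm}[Lin]\label{thm_lin}
Let $D$ be a unital C*-algebra.
\begin{enumerate}
\item\label{lin1} If $\TR(D)=0$, then $\TR(pM_{n}(D)p)=0$ for every $n\in\N$ and every nonzero projection $p\in M_{n}(D)$ \cite[Theorems~5.3 and~5.8]{Lin01}.
\item\label{lin2} If $D$ is simple, then $\TR(D)=0$ if and only if, for every finite $F\subseteq D$, every $\varepsilon>0$, and every nonzero $x\in D_{+}$, some nonzero finite dimensional C*-subalgebra $E\subseteq D$ $\varepsilon$-approximates $F$ and satisfies $1-1_{E}\precsim_{D}x$ \cite[Theorem~6.13 and Remark~6.12]{Lin01}.
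\item\label{lin3} If $D$ is simple and $\TR(D)=0$, then $D$ has real rank zero and stable rank one \cite[Theorem~3.6.11]{Lin.book}. In particular, every isometry in $D$ is unitary.
\end{enumerate}
\end{thm}

We also use two general facts. First, a C*-algebra has real rank zero if and only if its self-adjoint elements are limits of self-adjoint elements with finite spectrum, and if and only if each of its hereditary subalgebras has an approximate identity of projections \cite[Theorem~2.6]{BP91}. In particular, real rank zero passes to corners. Second, finite dimensional C*-algebras are semiprojective \cite[Chapter~14]{Lo97}. Hence, if $E$ is finite dimensional, every $*$-homomorphism $E\to D_{\infty}$ is induced by a sequence of $*$-homomorphisms $E\to D$.

\begin{lma}\label{lem_proj}
Let $D$ have real rank zero, let $E\subseteq D$ be a finite dimensional C*-subalgebra with unit $q$, and let $c\in qD_{\infty}q\cap E'$ be positive. For every $\delta>0$ there is a projection $r\in qD_{\infty}q\cap E'$ with $\delta r\leq c$ and $\|c-rc\|\leq\delta$.
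\end{lma}

\begin{proof}
Choose a minimal projection $q_{j}$ in each simple summand of $E$. The algebra $C=qDq\cap E'$ is isomorphic to $\bigoplus_{j}q_{j}Dq_{j}$, so it has real rank zero. Represent $c$ by positive elements $c_{k}\in qDq$. Averaging $uc_{k}u^{*}$ over the unitary group of $E$ does not change the class of the sequence, so we may take $c_{k}\in C_{+}$. After a perturbation tending to zero, each $c_{k}$ has finite spectrum. Let $r$ be the class of the sequence $\big(\chi_{[\delta,\infty)}(c_{k})\big)_{k}$.
\end{proof}

\section{The weak tracial Rokhlin property}\label{sec_wtrp}

In this section and the next, $\alpha\colon G\to\Aut(A)$ is a finite group action with the weak tracial Rokhlin property on a simple C*-algebra, and $B=A\rtimes_{\alpha}G$. The canonical unitaries in the multiplier algebra of $B$ are denoted by $u_{g}$, and $\mathbb{E}\colon B\to A$ is the faithful conditional expectation $\sum_{g}a_{g}u_{g}\mapsto a_{1}$. We restate Definition~\ref{df_wtrp} in the sequence algebra and deduce that $B$ is simple.

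\begin{lma}\label{lem_seq}
Let $S\subseteq A$ be finite and let $y,z\in A_{+}$ with $\|z\|=1$. There are orthogonal positive contractions $f_{g}\in A_{\infty}$, $g\in G$, commuting with $S$, such that, with $f=\sum_{g}f_{g}$:
\begin{enumerate}
\item\label{seq1} $\alpha_{g}(f_{h})=f_{gh}$ for $g,h\in G$, and hence $f_{h}u_{g}f_{h}=0$ for $g\neq1$;
\item\label{seq2} $y(1-f)y$ is represented by a sequence of positive elements $d_{k}\precsim_{A}z$;
\item\label{seq3} $fzf\neq0$.
\end{enumerate}
\end{lma}

\begin{proof}
Apply Definition~\ref{df_wtrp} with $\varepsilon=1/k$ to get $(f_{g,k})_{g\in G}$. Let $f_{g}$ be the class of $(f_{g,k})_{k}$, and put $d_{k}=\big(y^{2}-\sum_{g}yf_{g,k}y-\frac{1}{k}\big)_{+}$.
\end{proof}

\begin{lma}\label{lem_simple}
For every nonzero $x\in B_{+}$ there is $z\in A_{+}$ with $\|z\|=1$ and $z\precsim_{B}x$. Consequently, $B$ is simple.
\end{lma}

\begin{proof}
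Write $x=\sum_{g}a_{g}u_{g}$. Then $a_{1}=\mathbb{E}(x)$ is positive and nonzero, and we may assume that $\|a_{1}\|=1$. Apply Lemma~\ref{lem_seq} with $S=\{a_{g}\colon g\in G\}$, with $y=0$, and with $a_{1}$ in place of $z$. Since $\sum_{h}f_{h}a_{1}f_{h}=fa_{1}f\neq0$, there is $h\in G$ with
\[
f_{h}xf_{h}=\sum_{g\in G}a_{g}f_{h}u_{g}f_{h}=f_{h}a_{1}f_{h}\neq0.
\]
Fix $\delta$ with $0<\delta<\|f_{h}a_{1}f_{h}\|$. Some term $c\in A_{+}$ of a sequence representing $f_{h}$ satisfies $\|cxc-ca_{1}c\|<\delta<\|ca_{1}c\|$. By Lemma~\ref{lem_cuntz}\eqref{cu1},
\[
0\neq(ca_{1}c-\delta)_{+}\precsim_{B}cxc\precsim_{B}x,
\]
and we obtain $z$ by normalizing.

It follows that a nonzero closed ideal of $B$ has nonzero intersection with $A$. It therefore contains $A$, and so it equals $B$.
\end{proof}

\section{Crossed products}\label{sec_cross}

We now show that the unital corners of $B$ inherit tracial rank zero from $A$, and then deduce Theorem~\ref{thm_main}.

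Put $n=\card(G)$ and $N=M_{n}(A)$, with rows and columns indexed by $G$. Let $U$ be the row matrix $(u_{g})_{g\in G}$. The regular representation is the injective $*$-homomorphism
\[
\iota\colon B\to N,\qquad\iota(b)_{g,h}=\mathbb{E}(u_{g}^{*}bu_{h}),
\]
and it satisfies $bU=U\iota(b)$. Define $T\colon N\to B$ by $T(m)=UmU^{*}$. This map preserves adjoints, has norm at most $\|UU^{*}\|=n$, and satisfies
\begin{equation}\label{eq_bimod}
T(\iota(b)m)=bT(m)\quad\text{and}\quad T(m\iota(b))=T(m)b\qquad(b\in B).
\end{equation}
The same is true of the induced map $T\colon N_{\infty}=M_{n}(A_{\infty})\to B_{\infty}$.

\begin{lma}\label{lem_mult}
Let $(f_{g})_{g\in G}$ and $f$ be as in Lemma~\ref{lem_seq}, and put $t=\mathrm{diag}(f_{1},\ldots,f_{1})\in N_{\infty}$. Then $T(t)=f$, and
\[
T(m)^{*}T(m')=T(m^{*}m')\qquad\text{for all } m,m'\in\overline{tN_{\infty}}.
\]
\end{lma}

\begin{proof}
We have $T(t)=\sum_{g}\alpha_{g}(f_{1})=f$. The $(g,h)$ entry of $tU^{*}Ut$ is $f_{1}u_{g^{-1}h}f_{1}$, so $tU^{*}Ut=t^{2}$. Hence $m^{*}U^{*}Um'=m^{*}m'$ for $m,m'\in\overline{tN_{\infty}}$. Multiply by $U$ on the left and by $U^{*}$ on the right.
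\end{proof}

\begin{prop}\label{prop_corner}
If $\TR(A)=0$, then $\TR(eBe)=0$ for every nonzero projection $e\in B$.
\end{prop}

\begin{proof}
The algebra $eBe$ is simple by Lemma~\ref{lem_simple}, so we may use the criterion in Theorem~\ref{thm_lin}\eqref{lin2}. It holds trivially if $eBe$ is finite dimensional, so assume otherwise. Let $F\subseteq eBe$ be finite, let $\varepsilon>0$, and let $x\in(eBe)_{+}$ be nonzero. As $eBe$ is simple, unital, and infinite dimensional, its hereditary subalgebra $\overline{xBx}$ is infinite dimensional. Choose pairwise orthogonal nonzero positive elements $x_{1},x_{2},x_{3}\in\overline{xBx}$.

\emph{Step 1: the choices.}
The simple unital algebra $D=\iota(e)N\iota(e)$ is a corner of $M_{n}(A^{\sim})$. By Theorem~\ref{thm_lin}, it has tracial rank zero and real rank zero. So there are a finite dimensional C*-subalgebra $E\subseteq D$, with unit $q$, which $(\varepsilon/n)$-approximates $\iota(F)$, and an element $v\in D$ with
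\begin{equation}\label{eq_v}
\iota(e)=q+v^{*}\iota(x_{1})v.
\end{equation}
By Lemma~\ref{lem_simple}, there is $z\in A_{+}$ with $\|z\|=1$ and $z\precsim_{B}x_{2}$. An approximate identity of $A$ is also one for $B$, so there is a positive contraction $y\in A$ with $\|e-ye\|<\frac14$. Apply Lemma~\ref{lem_seq} to $y$, $z$, and the set $S$ of matrix entries of $v$, of $\iota(x_{1})$, and of a basis of $E$. We obtain $(f_{g})_{g\in G}$, $f$, and $(d_{k})_{k}$. The element $t$ of Lemma~\ref{lem_mult} commutes with $v$, $\iota(x_{1})$, and $E$, and hence with $\iota(e)$. Lemma~\ref{lem_proj}, applied to $tq$, gives a projection $r\in qD_{\infty}q\cap E'$ with
\begin{equation}\label{eq_r}
\tfrac{1}{2n}\,r\leq tq\leq t\quad\text{and}\quad\|tq-rtq\|\leq\tfrac{1}{2n}.
\end{equation}
In particular, $r\in\overline{tN_{\infty}}$.

\emph{Step 2: the approximation.}
By Lemma~\ref{lem_mult} and \eqref{eq_bimod}, the formula $\varphi(m)=T(rm)$ defines a $*$-homomorphism $\varphi\colon E\to eB_{\infty}e=(eBe)_{\infty}$. Put $p=\varphi(q)=T(r)$. For each $a\in F$, choose $m_{a}\in E$ at distance less than $\varepsilon/n$ from both $q\iota(a)$ and $\iota(a)q$. By \eqref{eq_bimod},
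\begin{equation}\label{eq_approx}
\begin{aligned}
\|pa-\varphi(m_{a})\|&=\big\|T\big(r(q\iota(a)-m_{a})\big)\big\|<\varepsilon,\\
\|ap-\varphi(m_{a})\|&=\big\|T\big((\iota(a)q-m_{a})r\big)\big\|<\varepsilon.
\end{aligned}
\end{equation}

\emph{Step 3: the remainder.}
Put $s=e-p$, $d=y(1-f)y$, and $w=T(t^{1/2}v)$. Then $x_{1}w=T(t^{1/2}\iota(x_{1})v)$, so Lemma~\ref{lem_mult} and \eqref{eq_v} give
\[
efe=T(t\iota(e))=T(tq)+w^{*}x_{1}w.
\]
Compressing by the projection $s\leq e$ and rearranging, we get
\[
s-s(w^{*}x_{1}w+d)s=sT(tq)s+\big(s(1-f)s-sds\big).
\]
By Lemma~\ref{lem_mult}, $sT(tq)=T(tq-rtq)$, which has norm at most $\frac12$ by \eqref{eq_r}. Since $\|1-f\|\leq1$, the term in large parentheses has norm at most $2\|s-ys\|\leq2\|e-ye\|<\frac12$. Therefore
\begin{equation}\label{eq_rem}
\|s-s(w^{*}x_{1}w+d)s\|<1.
\end{equation}

\emph{Step 4: lifting.}
Lift $\varphi$ to a sequence of $*$-homomorphisms $\varphi_{k}\colon E\to eBe$, put $p_{k}=\varphi_{k}(q)$, and represent $w$ by a sequence $(w_{k})_{k}$ in $B$. Fix $k$ so large that the strict inequalities \eqref{eq_approx} and \eqref{eq_rem} hold with $\varphi_{k}$, $p_{k}$, $e-p_{k}$, $w_{k}$, $d_{k}$ in place of $\varphi$, $p$, $s$, $w$, $d$. Then $\varphi_{k}(E)$ $\varepsilon$-approximates $F$. Since $d_{k}\precsim_{B}z\precsim_{B}x_{2}$, Lemma~\ref{lem_cuntz} gives
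\[
e-p_{k}\precsim_{B}w_{k}^{*}x_{1}w_{k}+d_{k}\precsim_{B}x_{1}+x_{2}\precsim_{B}x,
\]
and hence $e-p_{k}\precsim_{eBe}x$.

It remains to see that $p_{k}\neq0$. Otherwise $e=c^{*}(x_{1}+x_{2})c$ for some $c\in eBe$. Then $(x_{1}+x_{2})^{1/2}c$ is an isometry in $eBe$, and it is not unitary because $x_{3}$ annihilates it on the left. Since $\iota$ embeds $eBe$ unitally in $D$, this contradicts Theorem~\ref{thm_lin}\eqref{lin3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
The algebra $B$ is simple by Lemma~\ref{lem_simple}. By Lemma~\ref{lem_ai}, $A$ has an approximate identity $(e_{i})$ of nonzero projections, and this is also an approximate identity for $B$. Each $e_{i}Be_{i}$ has real rank zero, by Proposition~\ref{prop_corner} and Theorem~\ref{thm_lin}\eqref{lin3}. Since $e_{i}be_{i}\to b$ for all $b\in B$, the algebra $B$ has real rank zero.

Let $H$ be a nonzero hereditary subalgebra of $B$. Then $H$ is simple and has an approximate identity of projections. For each nonzero projection $e\in H$, the algebra $eHe=eBe$ has tracial rank zero by Proposition~\ref{prop_corner}. So $\TR(H)=0$ by Lemma~\ref{lem_local}.

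This applies to $H=B$, and to $H=PBP$, where $P$ is the multiplier projection $\frac1n\sum_{g}u_{g}$. Finally, as observed in \cite{Ro79}, $a\mapsto aP$ is an isomorphism of $A^{\alpha}$ onto $PBP$. Indeed, it is an injective $*$-homomorphism, and $Pau_{g}P=\big(\frac1n\sum_{h}\alpha_{h}(a)\big)P$ for all $a\in A$ and $g\in G$.
\end{proof}

\appendix

\section{Nonunital C*-algebras with tracial rank zero}\label{app}

This appendix connects Lin's definition for a nonunital algebra with its unital corners. The two lemmas are known for simple algebras (see \cite[Corollary~2.8]{Lin01c} and \cite[Appendix~A]{FG20}), and the second uses the same subalgebra as \cite{FG20}. We prove both from the definition alone.

For positive elements $a,c$ of a C*-algebra $D$ and $l\in\N$, write $l[a]\leq[c]$ if there are $x_{1},\ldots,x_{l}\in\overline{cD}$ with $x_{i}^{*}x_{i}=a$ and $x_{i}^{*}x_{j}=0$ for $i\neq j$. Equivalently, $x_{i}^{*}x_{i}=a$ and the elements $x_{i}x_{i}^{*}$ are pairwise orthogonal and lie in $\overline{cDc}$. For $0<\sigma<\sigma'$, let $f_{\sigma}^{\sigma'}$ be the continuous function that is $0$ on $[0,\sigma]$, affine on $[\sigma,\sigma']$, and $1$ on $[\sigma',\infty)$.

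\begin{df}[\cite{Lin01}, Definition~3.1]\label{df_tr}
A unital C*-algebra $D$ has \emph{tracial rank zero} if the following holds. Given $\varepsilon>0$, a finite set $F\subseteq D$, a nonzero positive $b\in F$, numbers $0<\sigma_{3}<\sigma_{4}<\sigma_{1}<\sigma_{2}<1$, and $l\in\N$, there is a nonzero finite dimensional C*-subalgebra $E\subseteq D$, with unit $p$, such that:
\begin{enumerate}
\item\label{tr1} $E$ $\varepsilon$-approximates $F$;
\item\label{tr2} $l[1-p]\leq[p]$;
\item\label{tr3} $l\big[f_{\sigma_{1}}^{\sigma_{2}}((1-p)b(1-p))\big]\leq\big[f_{\sigma_{3}}^{\sigma_{4}}(pbp)\big]$.
\end{enumerate}
For nonunital $D$, the condition is imposed on $D^{\sim}$.
\end{df}

\begin{lma}\label{lem_ai}
A C*-algebra $H$ with $\TR(H)=0$ has an approximate identity of projections.
\end{lma}

\begin{proof}
We may assume that $H$ is nonunital. Let $\pi\colon H^{\sim}\to\C$ be the quotient map. Given $\varepsilon>0$ and a finite self-adjoint set $F\subseteq H$, apply Definition~\ref{df_tr} to $F\cup\{1\}$ with $b=1$, obtaining $E$ and $p$. If $\pi(p)=0$, then \eqref{tr2} would give $\pi(1-p)=0$ as well. So $\pi(p)=1$, and $\pi|_{E}$ is a character. Let $s\in E$ be its support projection, so that $\pi(s)=1$ and $sm=\pi(m)s$ for $m\in E$.

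For $a\in F$, choose $m\in E$ with $\|pa-m\|<\varepsilon$. Then $|\pi(m)|<\varepsilon$, so $\|sa\|=\|spa\|<2\varepsilon$. Thus the projection $e=1-s\in H$ satisfies $\|a-ea\|<2\varepsilon$ for all $a\in F$. Taking adjoints gives $\|a-ae\|<2\varepsilon$.
\end{proof}

\begin{lma}\label{lem_local}
Let $H$ be a nonzero C*-algebra with an approximate identity of projections. If $\TR(eHe)=0$ for every nonzero projection $e\in H$, then $\TR(H)=0$.
\end{lma}

\begin{proof}
We may assume that $H$ is nonunital. Put $D=H^{\sim}$, let $\pi\colon D\to\C$ be the quotient map, and let $\varepsilon$, $F$, $b$, $\sigma_{1},\ldots,\sigma_{4}$, and $l$ be as in Definition~\ref{df_tr}. Since $H$ is an essential ideal of $D$, there is a projection $e\in H$ such that $ebe\neq0$ and
\[
\|(1-e)(a-\pi(a))\|<\tfrac{\varepsilon}{3}\quad\text{and}\quad\|(a-\pi(a))(1-e)\|<\tfrac{\varepsilon}{3}\qquad(a\in F).
\]
Apply Definition~\ref{df_tr} in $eHe$ to $\varepsilon/3$, $eFe$, $ebe$, and the same $\sigma_{i}$ and $l$. We obtain a subalgebra $E_{0}$ with unit $p_{0}$. Put $E=E_{0}+\C(1-e)$, which has unit $p=p_{0}+1-e$.

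For $a\in F$, choose $m_{0}\in E_{0}$ at distance less than $\varepsilon/3$ from both $p_{0}ae$ and $eap_{0}$, and put $m=m_{0}+\pi(a)(1-e)$. Then
\[
pa-m=(p_{0}ae-m_{0})+p_{0}(a-\pi(a))(1-e)+(1-e)(a-\pi(a))
\]
has norm less than $\varepsilon$. By symmetry, so does $ap-m$. This proves \eqref{tr1}. Condition~\eqref{tr2} holds because $1-p=e-p_{0}$ and $p_{0}\leq p$.

For \eqref{tr3}, put $c=(pbp-\sigma_{3})_{+}$ and $d=(p_{0}bp_{0}-\sigma_{3})_{+}$. These generate the same closed right ideals as $f_{\sigma_{3}}^{\sigma_{4}}(pbp)$ and $f_{\sigma_{3}}^{\sigma_{4}}(p_{0}bp_{0})$, respectively. As $1-p=e-p_{0}$, the choice of $p_{0}$ gives
\[
l\big[f_{\sigma_{1}}^{\sigma_{2}}((1-p)b(1-p))\big]\leq[d].
\]
So it suffices to find a map $W\colon\overline{dD}\to\overline{cD}$ with $W(x)^{*}W(x')=x^{*}x'$. Put $v=c^{1/2}d$. Since $d=p_{0}dp_{0}$, we have
\[
d^{3}=d(pbp-\sigma_{3})d\leq dcd=v^{*}v,
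\]
and hence $\overline{dD}\subseteq\overline{|v|D}$. The isometry $|v|a\mapsto va$, $a\in D$, extends to $\overline{|v|D}$, and its restriction to $\overline{dD}$ is the required map.
\end{proof}

\end{document}
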